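\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Pp}{\mathscr P}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Mm}{\mathcal M}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[A min-max formula for the Thurston semi-norm]{Tilings of the plane and a min-max formula for the Thurston semi-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chazottes, Gambaudo and Gautero identified the zeros of the asymptotic Thurston semi-norm of a finite set of polygons with the tile frequencies of invariant measures. We determine all its values. Each one is both a minimum of mean curvature over invariant measures and a maximum over quasimorphisms of a free group. Explicit linear programs converge to the semi-norm at a sharp rate, so that it is computable, although its vanishing is undecidable. The formula extends to the hyperbolic plane.
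\end{abstract}

\keywords{Wang tilings, branched surfaces, translation surfaces, quasimorphisms.}

\maketitle

\section{Introduction}

Let $\Pp=\{p_1,\dots,p_n\}$ be a finite family of polygons in $\RR^2$ with colored sides, the \emph{prototiles}. A \emph{tiling} covers the plane by translates of prototiles which have disjoint interiors and meet side to side, with equal colors. The tilings form a compact space $\Omega_\Pp$ on which $\RR^2$ acts by translation. By a theorem of Berger \cite{Berger}, no algorithm decides whether this space is empty. Chazottes, Gambaudo and Gautero \cite{CGG} expressed its non-emptiness as the vanishing of a convex function. We first recall their result.

Orient the boundary of each prototile counterclockwise. The \emph{letter} of a side is the pair $(a,v)$ formed by its color and its vector, and the inverse of this letter is $(a,-v)$. Two sides can be glued exactly when their letters are inverse. Let $F$ be the free group on the letters, with these inverses. Its generators are the edges of the Anderson-Putnam complex of $\Pp$. The boundary of $p_j$ spells a cyclically reduced word $w_j\neq1$, whose conjugacy class in $F$ we denote by $C_j$.

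A vector $c\in\RR^n$ is a \emph{cycle} if it satisfies the switching rules, that is, if $\sum_jc_jh(w_j)=0$ for every homomorphism $h:F\to\RR$. Let $H^+$ be the cone of cycles with non-negative coordinates. For $c\in H^+$ put
\[
|c|=\sum_jc_j,\qquad \area(c)=\sum_jc_j\area(p_j).
\]
Let $\Mm(\Omega_\Pp)$ be the set of finite translation-invariant measures on $\Omega_\Pp$. Each $\nu$ in this set has a frequency vector $\Ev(\nu)\in H^+$. Its $j$-th coordinate is the measure of the set of tilings whose origin lies in a copy of $p_j$, divided by $\area(p_j)$.

A \emph{tiled surface} $S$ is obtained from finitely many copies of prototiles by gluing all their sides in pairs with inverse letters. Let $c(S)\in H^+$ count the copies of each prototile. The \emph{asymptotic Thurston semi-norm} of a rational $c\in H^+$ is
\[
\tn c=\inf\Big\{\frac{-\chi(S)}k\ :\ k\geq1,\ c(S)=kc\Big\},
\]
and this function extends continuously to $H^+$.

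\begin{theo}[\cite{CGG}]\label{old}
A cycle $c\in H^+$ belongs to $\Ev(\Mm(\Omega_\Pp))$ if and only if $\tn c=0$. In particular $\Pp$ tiles the plane if and only if the semi-norm vanishes at some non-zero $c\in H^+$.
\end{theo}

This theorem does not describe the positive values, and the definition gives only upper bounds for them. We shall describe them in two dual ways.

The first is dynamical. A \emph{free tiling} is a gluing of tiles in the pattern of a tree, so that no vertex is required to close up. As one turns around a vertex, the free tiling either repeats itself after a least total angle $\Theta\in\{2\pi,4\pi,\dots\}$, or never does, in which case $\Theta=\infty$. Tilings of the plane correspond to $\Theta\equiv2\pi$. An invariant measure $\mu$ on the space $X$ of free tilings has a frequency vector $\Ev(\mu)$ and a \emph{curvature} $K(\mu)\geq0$, which is the integral of $1-2\pi/\Theta$ over the corners, weighted by their angles. Precise definitions are in Section \ref{free}.

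The second is algebraic. For $L\leq\infty$ let $B_L\subset F$ be the set of words of length at most $L$. Let $Q_L$ be the set of functions $\varphi:B_L\to\RR$ such that
\[
\varphi(u^{-1})=-\varphi(u),\qquad |\varphi(u)+\varphi(v)+\varphi(w)|\leq1\quad\text{whenever }uvw=1.
\]
Thus $Q_\infty$ consists of the odd quasimorphisms of $F$ with defect at most $1$. Let $s$ be the largest number of sides of a prototile. For $L\geq s$ and $c\in H^+$ set
\[
T_L(c)=\frac12\max_{\varphi\in Q_L}\ \sum_jc_j\Big(\inf_{C_j\cap B_L}\varphi-1\Big).
\]
For finite $L$ this is the value of a finite linear program with integer constraints. Finally, let $\ell$ be the length of the longest side of a prototile. Our main result is the following.

\begin{theo}\label{main}
There is a constant $\delta>0$, depending only on the shapes of the prototiles, such that the following hold for every $c\in H^+$.
\begin{enumerate}
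\item We have
\[
\min_{\substack{\mu\in\Mm(X)\\ \Ev(\mu)=c}}K(\mu)\;=\;\tn c\;=\;\frac12\max_{\varphi\in Q_\infty}\sum_jc_j\Big(\inf_{C_j}\varphi-1\Big),
\]
and both extrema are attained.
\item For every integer $L\geq6s$,
\[
\tn c\leq T_L(c)\leq\tn c+\frac{4s^2}{\delta^2}\,\frac{\area(c)}{L^2}.
\]
\item For every integer $L\geq s$ we have $T_L(c)\geq\area(c)/(\ell L)^2$. Hence the error in \textup{(2)} has exact order $L^{-2}$ whenever $c\neq0$ and $\tn c=0$.
\end{enumerate}
\end{theo}

Theorem \ref{old} is the level zero of the first equality in (1), and it is not used in the proof. The second equality gives a complete obstruction to tiling.

\begin{cor}\label{obstruction}
The family $\Pp$ fails to tile the plane if and only if some odd quasimorphism $\varphi$ of $F$, of defect at most $1$, satisfies $\inf_{C_j}\varphi>1$ for all $j$.
\end{cor}

By (2), the values of the semi-norm at rational cycles are computable real numbers. For Wang tiles we can say what the computation costs. Let $\gamma(\Pp)$ be the minimum of $\tn c$ over $\{c\in H^+:|c|=1\}$, with $\gamma(\Pp)=\infty$ if this set is empty.

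\begin{theo}\label{algo}
Given a set $\Ww$ of $n\geq2$ Wang tiles and $0<\epsilon\leq1/4$, one can compute $\gamma(\Ww)$ within $\epsilon$ in time $n^{O(1/\sqrt\epsilon)}$. The same holds for $\tn c$ when $c$ is rational and $|c|=1$, up to a factor polynomial in the size of $c$. Unless the Exponential Time Hypothesis fails, no algorithm computes $\gamma(\Ww)$ within $\epsilon$ in time $f(\epsilon)\,n^{o(1/\sqrt\epsilon)}$ with $f$ computable.
\end{theo}

Our proof does not use F\o lner sets, and it also applies to tilings by rigid motions and to the hyperbolic plane. In the hyperbolic case, frequency vectors of invariant measures are characterized by the equation $\tn c=\area(c)/2\pi$ (Theorem \ref{hyp}).

\section{The asymptotic Thurston semi-norm}

\noindent$\bullet$ {\bf Tiled surfaces.}
Thurston's semi-norm \cite{T} measures a homology class of a $3$-manifold by the least complexity of a surface representing it. In \cite{CGG} the manifold is replaced by the Anderson-Putnam complex. If $c\in H^+$ is integral and we take $c_j$ copies of each $p_j$, then every letter occurs as often as its inverse. The sides can therefore be paired, which gives a tiled surface $S$ with $c(S)=c$ \cite{G}. It is a closed translation surface, possibly disconnected. The angle $\Theta_v$ at each vertex $v$ is a positive multiple of $2\pi$, and the Gauss-Bonnet formula reads
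\begin{equation}\label{GB}
-\chi(S)=\sum_v\Big(\frac{\Theta_v}{2\pi}-1\Big).
\end{equation}
Taking disjoint unions shows that the infimum defining $\tn c$ equals the limit used in \cite{CGG}. Until the end of Section \ref{proof} we use $\tn c$ only for rational $c$. The existence of the continuous extension will follow from the proof.

\begin{rem}
All our tiles are positively oriented. The covers defined in \cite{CGG} may also contain reversed tiles, but the proof of Theorem \ref{old} given there treats them as translation surfaces. Some restriction is necessary. Two prototiles with the same shape and colors, taken with opposite orientations, glue into a sphere, and adding such spheres in cancelling pairs would make $\chi$ unbounded. We have also stated Theorem \ref{old} on the whole cone, to avoid a normalization.
\end{rem}

\noindent$\bullet$ {\bf Earlier work.}
Hellouin de Menibus and Maturana Cornejo \cite{HM} showed that, for Wang tiles, the condition $H^+\neq\{0\}$ is equivalent to Piantadosi's criterion \cite{Pi} for periodic tilings of a free group. They also showed that it is necessary for tiling any amenable group. We know of no earlier description of the positive values of the semi-norm, and of no earlier proof that they are computable.

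Boundary words as obstructions to tiling go back to Conway and Lagarias \cite{CL}. The second equality of Theorem \ref{main}(1) is modelled on Bavard's duality \cite{Bav} for stable commutator length. Heuer and L\"oh \cite{HL} describe the simplicial volume of one-relator groups by quasimorphisms, and bound it from below by a linear program. Their invariant allows cells of both orientations. The pairing of letters in Section \ref{LP} is due to Culler \cite{Cu}. Building surfaces from solutions of a linear program is the method by which Calegari \cite{Ca} computes stable commutator length in free groups. In our setting no finite program can be exact in general, by Berger's theorem.

The first equality of Theorem \ref{main}(1) says that invariant measures can be approximated by closed surfaces. Its closest qualitative relatives are Bowen's theorem on periodic circle packings of the hyperbolic plane \cite{Bo}, and the soficity of unimodular planar maps and graphs \cite{AHNR,Ish}. The idea of reducing a planar structure to a tree-like one comes from these works. Here we also need exact matching rules, exact frequencies and an explicit rate.

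\section{Free tilings}\label{free}

A \emph{free tiling} is a countable family of copies of prototiles, with a pairing of all their sides, such that paired sides have inverse letters and the adjacency graph is a tree. Let $X$ be the set of isomorphism classes of free tilings with a distinguished tile, the \emph{root}. Two of them are close if they agree on a large ball around the root. The space $X$ is compact and metrizable. Let $X_j$ be its clopen subset where the root is a copy of $p_j$. For Wang tiles, $X$ is the subshift on the free group of rank two studied in \cite{Pi}.

Let $Z$ be the compact space of pairs formed by a point of $X$ and a side of its root. For $z\in Z$, let $e(z)$ be the letter of the side, and let $\theta(z)$ be the angle of the root at the initial point of the side. We use three homeomorphisms of $Z$:
\begin{itemize}
\item $\rho$ passes to the next side of the root;
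\item $\iota$ moves the root across the side and selects the paired side, so that $\iota^2=\mathrm{id}$ and $e(\iota z)=e(z)^{-1}$;
\item $\sigma=\rho\iota$ turns by one corner around the initial point of the side.
\end{itemize}
Let $\Theta(z)$ be the sum of $\theta$ over the $\sigma$-orbit of $z$. It is infinite if the orbit is infinite. Otherwise it is a positive multiple of $2\pi$, since the side comes back to its original direction.

A finite measure $\mu$ on $X$ gives a $\rho$-invariant measure $\hat\mu$ on $Z$, by counting the sides of the root. We call $\mu$ \emph{invariant}, and write $\mu\in\Mm(X)$, if $\iota$ preserves $\hat\mu$. In that case we set
\[
\Ev(\mu)=\big(\mu(X_j)\big)_j,\qquad
K(\mu)=\int_Z\theta(z)\Big(\frac1{2\pi}-\frac1{\Theta(z)}\Big)\,d\hat\mu(z).
\]
The vector $\Ev(\mu)$ is a cycle, because $\int h(e(z))\,d\hat\mu=0$ for every homomorphism $h$. For $c\in H^+$ put
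\[
\kappa(c)=\inf\{K(\mu):\mu\in\Mm(X),\ \Ev(\mu)=c\}.
\]

\begin{lemma}\label{kappa}\leavevmode
\begin{enumerate}
\item If $c$ is rational, then $\kappa(c)\leq\tn c$.
\item The infimum is attained for every $c\in H^+$, and $\kappa$ is lower semicontinuous.
\item $\kappa(c)=0$ if and only if $c\in\Ev(\Mm(\Omega_\Pp))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S$ be a tiled surface. Each tile $t$ determines a point $x(t)\in X$, its \emph{unfolding}, given by the universal cover of its component with the vertices removed. The resulting map from the sides of $S$ to $Z$ commutes with $\rho$ and $\iota$. Hence the counting measure $\mu_S$ of the points $x(t)$, taken with multiplicity, is invariant, and $\Ev(\mu_S)=c(S)$. Moreover $\Theta(z)\leq\Theta_v$ if $z$ comes from a side starting at $v$. By \eqref{GB}, $K(\mu_S)\leq-\chi(S)$. If $c(S)=kc$, divide by $k$.

(2) The set $\{\Theta\leq a\}$ is a finite union of closed sets of the form
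\[
\{z:\ \sigma^dz=z,\ \ \theta(z)+\dots+\theta(\sigma^{d-1}z)\leq a\}.
\]
So the integrand defining $K$ is bounded and lower semicontinuous, and $K$ is weakly lower semicontinuous. The invariant measures of mass at most a given bound form a weakly compact set, on which $\Ev$ is continuous. The image of $\Ev$ contains the rational points of $H^+$ by (1), and these are dense because $H^+$ is a rational polyhedral cone. Both assertions follow by compactness.

(3) Let $X^0$ be the set of free tilings for which $\Theta=2\pi$ at every side, for every choice of root. By invariance, $K(\mu)=0$ if and only if $\mu$ is concentrated on $X^0$.

Unfolding identifies the rooted tilings of the plane, up to translation, with $X^0$. Indeed, a tiling is recovered by laying out its unfolding in the plane. Conversely, let $x\in X^0$. The elements of $Z$ obtained by re-rooting $x$, grouped into tiles by $\rho$ and paired by $\iota$, form a complete flat surface without cone points. Its universal cover is a tiled plane which unfolds to $x$.

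Recording the position of the origin in its tile now decomposes $\Omega_\Pp$ into boxes $(X^0\cap X_j)\times p_j$, which overlap only along the sides. A finite measure $\nu$ is translation-invariant exactly when it has the form $\mu\otimes\mathrm{Leb}$ on these boxes, with $\mu$ invariant. This is the usual correspondence between invariant measures and transverse invariant measures \cite{BG}. Under it, $\Ev(\nu)=\Ev(\mu)$.
\end{proof}

\section{Reduction to linear programming}\label{LP}

\begin{lemma}\label{TL}
The maximum defining $T_L(c)$ is attained for $s\leq L\leq\infty$. For finite $L$, the function $T_L$ is a maximum of finitely many rational linear forms on $H^+$. As $L\to\infty$, $T_L(c)$ decreases to $T_\infty(c)$.
\end{lemma}

\begin{proof}
Subtracting a homomorphism from $\varphi$ preserves $Q_L$. Since $c$ is a cycle, it does not change the sum to be maximized. We may therefore assume that $\varphi$ vanishes on the letters, and then $|\varphi(u)|$ is at most the length of $u$, by induction. For finite $L$, the pairs $(\varphi,\lambda)$ with $\varphi$ so normalized and $\lambda_j\leq\min_{C_j\cap B_L}\varphi$ form a rational polyhedron which is independent of $c$ and contains no line. The maximum of $\sum c_j\lambda_j$ is attained at one of its vertices.

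Restricting functions to smaller balls shows that $T_L\geq T_{L'}$ for $L\leq L'\leq\infty$. Choose normalized maximizers $\varphi_L$, and a subsequence converging pointwise to some $\varphi\in Q_\infty$. For any elements $w'_j\in C_j$,
\[
\frac12\sum_jc_j\big(\varphi(w'_j)-1\big)\geq\lim_{L\to\infty}T_L(c).
\]
The infima $\inf_{C_j}\varphi$ are finite, since $|\varphi(gwg^{-1})-\varphi(w)|\leq2$. Taking the infimum over the $w'_j$ shows that $\varphi$ is a maximizer for $L=\infty$, with value $\lim T_L(c)$.
\end{proof}

\begin{prop}\label{upper}
If $c\in H^+$ is rational and $s\leq L<\infty$, then $\tn c\leq T_L(c)$.
\end{prop}

\begin{proof}
We may assume $c\neq0$. The number $2T_L(c)+|c|$ is the maximum of $\sum c_j\lambda_j$ over real numbers $\lambda_j$ and odd functions $\varphi$ on $B_L$, subject to
\begin{itemize}
\item $-\varphi(u)-\varphi(v)-\varphi(w)\leq1$ for each triple $\tau=(u,v,w)$ in $B_L$ with $uvw=1$;
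\item $\lambda_j-\varphi(w)\leq0$ for each $w\in C_j\cap B_L$.
\end{itemize}
By linear programming duality, it is also the minimum of $\sum_\tau x_\tau$ over numbers $x_\tau,y_{j,w}\geq0$ such that $\sum_wy_{j,w}=c_j$ and
\begin{equation}\label{balance}
\sum_{\tau=(u,v,w)}x_\tau\big(\varphi(u)+\varphi(v)+\varphi(w)\big)+\sum_{j,w}y_{j,w}\,\varphi(w)=0\quad\text{for all odd }\varphi.
\end{equation}
Take a rational optimal solution, and $k\geq1$ such that all $kx_\tau$ and $ky_{j,w}$ are even integers.

\medskip
\noindent$\bullet$ {\bf An auxiliary surface.}
Take $kx_\tau$ oriented triangles with sides labelled $u,v,w$, and $ky_{j,w}$ oriented monogons with side labelled $w$. By \eqref{balance}, each label $u\neq1$ occurs as often as $u^{-1}$. The label $1$ occurs an even number of times. Glue the sides in pairs with inverse labels to obtain a closed oriented surface, and let $\Sigma$ be the union of the components which contain a monogon. It has $k|c|$ monogons and some number $N\leq k\sum x_\tau$ of triangles. Discarding the vertices from the Euler characteristic gives
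\begin{equation}\label{chiSigma}
-\chi(\Sigma)\leq\frac{3N+k|c|}2-N-k|c|=\frac{N-k|c|}2\leq kT_L(c).
\end{equation}

\noindent$\bullet$ {\bf A tiled surface.}
On each side, mark one point for each letter of its reduced label, compatibly with the gluing. The boundary word of a triangle is trivial in $F$. Successive cancellations therefore join its marked points by disjoint arcs, each connecting two inverse letters.

The reduced label of a monogon of index $j$ is $gw'g^{-1}$, where $w'$ is a cyclic permutation of $w_j$. Draw a copy of $p_j$ inside the monogon. Join its sides by disjoint arcs to the letters of $w'$, and join the letters of $g$ to those of $g^{-1}$ by nested arcs around the vertex.

All these arcs fit together into disjoint closed curves, which we erase, and disjoint paths. The paths join the sides of the tiles in pairs with inverse letters. This pairing defines a tiled surface $S$ with $c(S)=kc$.

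Let $U\subset\Sigma$ be a regular neighborhood of the tiles and the paths, and let $b$ be its number of boundary circles. Capping these circles with discs gives $S$, so $\chi(S)=\chi(U)+b$. Every component of $\Sigma\setminus\operatorname{int}U$ has non-empty boundary. Hence there are at most $b$ such components, each of Euler characteristic at most $1$, and $\chi(\Sigma)\leq\chi(S)$. By \eqref{chiSigma}, $-\chi(S)\leq kT_L(c)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin by fixing $\delta$. A \emph{chord} of a prototile is a segment through its interior which joins interior points of two sides. We choose $\delta>0$ so that every chord of length less than $\delta$ has the following property:
\begin{quote}
it cuts off a triangle at a vertex, and each of its ends is closer to that vertex than to the other endpoint of the side on which it lies.
\end{quote}
To find $\delta$, take $\eta$ less than half of every side length, and so small that the disc of radius $\eta$ about each vertex meets the prototile in a sector. By compactness, there is a positive lower bound for the distance between two points which lie on distinct sides and are not in a common open disc of this kind. This bound can serve as $\delta$.

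\begin{prop}\label{lower}
Let $\mu\in\Mm(X)$, $c=\Ev(\mu)$ and $6s\leq L<\infty$. Then
\[
T_L(c)\leq K(\mu)+\frac{4s^2}{\delta^2}\,\frac{\area(c)}{L^2}.
\]
\end{prop}

\begin{proof}
Put $R=\delta(L/s-3)\geq\delta L/2s$ and $r=\frac s2(R/\delta+2)$, so that $2r+s=L$. Let $\TT=\RR^2/R\ZZ^2$ and $Y=Z\times\TT$, and let $m$ be the product of $\hat\mu$ with the normalized Lebesgue measure. We think of the second coordinate as the position of the initial point of the side. Accordingly, we lift $\rho$ and $\iota$ to $Y$ by letting each of them add the vector of the side $z$ to this coordinate. The lifts preserve $m$. The lift of $\sigma$ does not change the second coordinate, so its orbits have the same length as in $Z$.

We call the points of $Y$ \emph{sides}, the $\rho$-orbits \emph{tiles}, and the $\sigma$-orbits \emph{vertices}. A side $z$ leads from the vertex containing $z$ to the vertex containing $\iota z$. Each tile is a polygon equipped with a map to $\TT$, and these maps agree along paired sides.

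The \emph{mass} of a Borel family of finite orbits is the measure of a Borel set meeting each of them once. The tiles of type $p_j$ have mass $c_j$. Let $V$ be the mass of the finite vertices. The function $\theta/\Theta$ has sum $1$ on each finite vertex and vanishes on the others. The angles of a polygon with $q$ sides add up to $(q-2)\pi$. Therefore
\begin{equation}\label{euler}
K(\mu)=\tfrac12m(Y)-|c|-V.
\end{equation}

Call a tile \emph{special} if its image contains $0\in\TT$. We \emph{mark} the first vertex of every special tile, and also every infinite vertex. A uniformly placed copy of $p_j$ covers $0$ with probability at most $\area(p_j)/R^2$. Hence the mass $V_0$ of the finite marked vertices satisfies
\begin{equation}\label{marks}
V_0\leq\frac{\area(c)}{R^2}\leq\frac{4s^2}{\delta^2}\,\frac{\area(c)}{L^2}.
\end{equation}
It remains to show that $T_L(c)\leq K(\mu)+V_0$. We do this with three claims.

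\medskip
\noindent{\bf Claim 1.} {\it Every vertex is joined to a marked vertex by at most $r$ sides.}

\smallskip
Take a tile $t$ at the given vertex, and lift its map to $\RR^2$. Laying out all finite chains of adjacent tiles starting at $t$ produces countably many polygons in the plane. Choose $q\in R\ZZ^2$ and an interior point $a$ of $t$ with $|a-q|<R$, such that the line through $a$ and $q$ contains no vertex of these polygons except possibly $q$.

Follow the segment $[a,q]$ from tile to tile. It crosses sides transversally, and at each crossing we select a nearest endpoint of the crossed side. Two consecutive crossings bound a chord. If this chord is shorter than $\delta$, the two selected vertices coincide. A run of such short chords turns around one vertex through a total angle less than $\pi$, so it is finite. There are at most $R/\delta$ other chords. Thus we reach $q$ after finitely many crossings, in a special tile.

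Any two vertices of a tile are joined by at most $s/2$ sides. We use such a path in the first tile, in the last tile, and once for each chord of length at least $\delta$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2.} {\it There are a Borel map $u:Y\to B_L$ and a Borel set $Y'\subset Y$ such that:
\begin{enumerate}
\item[(a)] $u(\iota z)=u(z)^{-1}$, and $u=1$ outside $Y'$;
\item[(b)] $m(Y')=2\big(K(\mu)+|c|+V_0\big)$;
\item[(c)] if $z_1,\dots,z_q$ are the successive sides of a tile of type $p_j$, then all the products $u(z_1)\cdots u(z_i)$ lie in $B_L$, and the full product lies in $C_j$.
\end{enumerate}}

\smallskip
The distance of a vertex to the marked set, counted in sides, is a Borel function. Every unmarked vertex $v$ is a finite orbit. Using a Borel linear order on $Y$, let $z_v$ be the first side starting at $v$ which leads to a vertex closer to the marked set. The set $A$ of all the $z_v$ has measure $V-V_0$. It is disjoint from $\iota A$, because the sides in $\iota A$ increase the distance. Put $Y'=Y\setminus(A\cup\iota A)$. Then (b) follows from \eqref{euler}.

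Define $g(v)\in F$ by induction on the distance. Set $g(v)=1$ if $v$ is marked, and $g(v)=g(v')e(z_v)^{-1}$ if $z_v$ leads to $v'$. By Claim 1, $g(v)$ has length at most $r$. For a side $z$ leading from $v$ to $v'$, put
\[
u(z)=g(v)\,e(z)\,g(v')^{-1}.
\]
Property (a) is immediate. If $z_i$ leads from $v_{i-1}$ to $v_i$, then
\[
u(z_1)\cdots u(z_i)=g(v_0)\,e(z_1)\cdots e(z_i)\,g(v_i)^{-1}.
\]
This word has length at most $2r+s=L$, and for $i=q$ it is conjugate to $w_j$. This proves Claim 2.

\medskip
\noindent{\bf Claim 3.} {\it Let $\varphi\in Q_L$ and $\lambda_j=\min_{C_j\cap B_L}\varphi$. Then}
\[
\frac12\sum_jc_j(\lambda_j-1)\leq K(\mu)+V_0.
\]

Let $t$ be a tile of type $p_j$, and let $k(t)$ be the number of its sides in $Y'$. Since $1\notin C_j$, we have $k(t)\geq1$. The other sides contribute $1$ to the product in (c), and $\varphi(1)=0$. Applying the inequality $\varphi(a)+\varphi(b)\geq\varphi(ab)-1$ exactly $k(t)-1$ times gives
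\[
\sum_{z\in t}\varphi(u(z))\geq\lambda_j+1-k(t).
\]
We integrate this over the tiles. The left side gives $\int_Y\varphi(u(z))\,dm$, which is zero because $\iota$ preserves $m$ and changes the sign of the integrand. So
\[
0\geq\sum_jc_j(\lambda_j+1)-m(Y')=\sum_jc_j(\lambda_j-1)-2K(\mu)-2V_0.
\]
This proves Claim 3, and the proposition follows from \eqref{marks}.
\end{proof}

\noindent$\bullet$ {\bf Parts (1) and (2).}
For rational $c$, Lemma \ref{kappa} and Proposition \ref{upper} give
\[
\kappa(c)\leq\tn c\leq T_L(c).
\]
Since $\kappa$ is lower semicontinuous and $T_L$ is continuous, $\kappa\leq T_L$ on all of $H^+$. Together with Proposition \ref{lower}, this yields
\[
\kappa(c)\leq T_L(c)\leq\kappa(c)+\frac{4s^2}{\delta^2}\,\frac{\area(c)}{L^2}\qquad(c\in H^+,\ L\geq6s).
\]
Thus $T_L\to\kappa$ uniformly on bounded sets. It follows that $\kappa$ is continuous and agrees with $\tn\cdot$ at rational cycles, so it is the continuous extension of the semi-norm. It equals $T_\infty$ by Lemma \ref{TL}. The extrema are attained by Lemmas \ref{kappa} and \ref{TL}.

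\medskip
\noindent$\bullet$ {\bf Part (3).}
A word $u\in F$ spells a polygonal path in the plane. Let $\vec u$ be its total displacement, and $\mathcal A(u)$ the signed area which it encloses once closed by a segment. The function $\mathcal A$ is odd, it equals $\area(p_j)$ on $C_j$, and
\[
\mathcal A(uv)=\mathcal A(u)+\mathcal A(v)+\tfrac12\det(\vec u,\vec v).
\]
Put $\psi(u)=\operatorname{sign}\mathcal A(u)$ if $\vec u=0$, and $\psi(u)=0$ otherwise. We check that
\[
\varphi=\psi+\frac{2\mathcal A}{(\ell L)^2}
\]
belongs to $Q_L$. Let $u,v,w\in B_L$ satisfy $uvw=1$. If none of the three displacements vanishes, then the three values of $\varphi$ add up to $-\det(\vec u,\vec v)/(\ell L)^2\in[-1,1]$. Otherwise the three areas add up to $0$, and either one or all three displacements vanish. In both cases the three values of $\psi$ add up to $-1$, $0$ or $1$.

Finally $\varphi=1+2\area(p_j)/(\ell L)^2$ on $C_j\cap B_L$, which gives (3). The proof of Theorem \ref{main} is complete.\qed

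\begin{proof}[Proof of Corollary \ref{obstruction}]
If such a $\varphi$ exists, then $\tn c>0$ for all non-zero $c\in H^+$. By Lemma \ref{kappa}(3), $\Omega_\Pp$ carries no invariant probability measure. Since it is compact and $\RR^2$ is amenable, it is empty.

Suppose that no such $\varphi$ exists. The convex set
\[
\Lambda=\big\{\lambda\in\RR^n:\text{ for some }\varphi\in Q_\infty,\ \ \lambda_j\leq\inf\nolimits_{C_j}\varphi-1\text{ for all }j\big\}
\]
then misses the open positive orthant. Separating the two sets, we find a non-zero vector $c\geq0$ with $\sum c_j\lambda_j\leq0$ on $\Lambda$. The set $\Lambda$ is invariant under adding $(h(w_j))_j$ for any homomorphism $h$, so $c$ is a cycle. Theorem \ref{main} gives $\kappa(c)=0$, and $\Pp$ tiles the plane by Lemma \ref{kappa}(3).
\end{proof}

\section{Wang tilings}

Wang tiles are unit squares with sides parallel to the axes. In this section we prove Theorem \ref{algo}.

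\medskip
\noindent$\bullet$ {\bf The algorithm.}
Here $s=4$ and $\area(c)=|c|$, and we may take $\delta=1/2$. The error in Theorem \ref{main}(2) is thus at most $256|c|/L^2$. Take $L=\lceil16/\sqrt\epsilon\,\rceil$. There are at most $8n$ letters, so $B_L$ has $n^{O(L)}$ elements. The minimization program in the proof of Proposition \ref{upper} therefore has size $n^{O(L)}$, apart from the entries of $c$, and it can be solved in polynomial time.

To approximate $\gamma(\Ww)$, treat $c$ as a variable and add the constraint $|c|=1$. Equation \eqref{balance}, applied to homomorphisms, forces $c$ to be a cycle. The program is infeasible exactly when $\gamma(\Ww)=\infty$.

\medskip
\noindent$\bullet$ {\bf The lower bound.}
An instance of Marx's \emph{Grid Tiling} problem consists of sets $S_{ij}\subset\{1,\dots,N\}^2$ for $1\leq i,j\leq k$. A solution is a choice of pairs $(a_{ij},b_{ij})\in S_{ij}$ such that $a_{ij}$ does not depend on $i$ and $b_{ij}$ does not depend on $j$. Unless the Exponential Time Hypothesis fails, the existence of a solution cannot be decided in time $f(k)N^{o(k)}$ for any computable $f$; see \cite{Marx} and \cite[Chapter 14]{PA}.

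For each $(a,b)\in S_{ij}$ take a Wang tile of \emph{index} $(i,j)$, whose left, right, bottom and top colors are
\[
(i-1,j,a),\qquad(i,j,a),\qquad(i,j-1,b),\qquad(i,j,b),
\]
with indices modulo $k$. This gives a set $\Ww$ of at most $k^2N^2$ tiles. A solution yields a tiled torus, and then $\gamma(\Ww)=0$.

Assume that there is no solution, and let $S$ be a tiled surface. Let $\alpha$ and $\beta$ be the permutations which send a tile of $S$ to its right and upper neighbors. They shift the index by $(1,0)$ and $(0,1)$. So the tiles are partitioned into $|c(S)|/k^2$ blocks
\[
\{t_{ij}=\beta^{j-1}\alpha^{i-1}t\ :\ 1\leq i,j\leq k\},
\]
one for each tile $t$ of index $(1,1)$.

Suppose that the upper right vertex of every tile in some block has angle $2\pi$. Then $\alpha$ and $\beta$ commute on these tiles, and $\alpha t_{ij}=t_{i+1,j}$ for $i<k$, by induction on $j$. The block gives a solution, which is a contradiction. So every block contains a tile whose upper right vertex has angle $2\pi q$ with $q\geq2$. Such a vertex is the upper right vertex of $q$ tiles, and it contributes $q-1\geq q/2$ to \eqref{GB}. Hence $-\chi(S)\geq|c(S)|/2k^2$, and $\gamma(\Ww)\geq1/(2k^2)$.

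Computing $\gamma(\Ww)$ within $\epsilon=1/(5k^2)$ therefore solves the instance. A running time $f(\epsilon)n^{o(1/\sqrt\epsilon)}$ would contradict the bound just quoted.\qed

\section{Rigid motions and the hyperbolic plane}

Let $M$ be the Euclidean or the hyperbolic plane, and $G$ its group of orientation-preserving isometries. Prototiles are now compact polygons of $M$ with numbered sides, and tiles are their images under $G$. The sides carry letters from a finite alphabet equipped with a fixed-point-free involution. Sides with inverse letters are required to have equal lengths, and they may be glued. We assume:
\begin{itemize}
\item[(B)] every cyclic chain of corners, each of which can be glued to the next, has a total angle which is a multiple of $2\pi$.
\end{itemize}
This condition was automatic for translations. All the previous definitions make sense, with $\Mm(\Omega_\Pp)$ the set of finite $G$-invariant measures on the space of tilings of $M$.

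\begin{rem}
An arbitrary finite family of polygons with colored sides, tiling side to side, can be brought to this form. There are finitely many possible vertex stars. Orient every edge of a tiling and number the corners cyclically around every vertex. Record in the letter of a side its orientation, the numbered stars at both ends, and its position in them. A cyclic chain of decorated corners runs through a numbered star a whole number of times, so (B) holds. Invariant measures lift, by choosing the decorations independently and uniformly. The frequency vectors of the original family are therefore the images of the decorated ones under the linear map which forgets the decorations.
\end{rem}

\begin{theo}\label{hyp}
Assume \textup{(B)}. If $M$ is Euclidean, then Theorem \ref{old} and parts \textup{(1)} and \textup{(2)} of Theorem \ref{main} hold as stated. If $M$ is hyperbolic, then for every $c\in H^+$,
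\[
\frac{\area(c)}{2\pi}+\min_{\substack{\mu\in\Mm(X)\\ \Ev(\mu)=c}}K(\mu)\;=\;\tn c\;=\;T_\infty(c),
\]
and for all sufficiently large $L$, independently of $c$,
\[
0\leq T_L(c)-\tn c\leq e^{-\delta L/4s}\area(c).
\]
In particular $\tn c\geq\area(c)/2\pi$, with equality if and only if $c\in\Ev(\Mm(\Omega_\Pp))$.
\end{theo}

\begin{proof}
We go through the places where geometry was used. By (B), no corner can be glued to itself, so the words $w_j$ are cyclically reduced. Section \ref{LP} needs nothing more.

In Section \ref{free}, (B) ensures that every finite value of $\Theta$ is a positive multiple of $2\pi$. In Lemma \ref{kappa}(3), the polygon $p_j$ is replaced by the set of unit vectors based in $p_j$, and Lebesgue measure by Haar measure. The correspondence with transverse invariant measures still holds, because $G$ is unimodular \cite{BG}.

In the hyperbolic case, the angles of a $q$-gon $p$ add up to $(q-2)\pi-\area(p)$. So \eqref{GB} acquires the term $\area(c(S))/2\pi$ on the right, and \eqref{euler} acquires the term $\area(c)/2\pi$ on the left. We therefore replace $K(\mu)$ by $K(\mu)+\area(c)/2\pi$ in all the inequalities.

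In Proposition \ref{lower}, take a closed surface $\Gamma\backslash M$ of diameter less than $R$, with a base point. Replace $\TT$ by the unit tangent bundle $\Gamma\backslash G$ with its normalized Haar measure. The second coordinate is now the unit vector tangent to the side at its initial point. The maps $\rho$ and $\iota$ act on it by right multiplications, which preserve the measure. The map $\sigma$ rotates it by the angle of a corner. By (B), the $\sigma$-orbits again have the same length as in $Z$.

A tile is special if its image contains the base point. This gives
\[
V_0\leq\frac{\area(c)}{\area(\Gamma\backslash M)}.
\]
The choice of $\delta$ and the three claims are unchanged, with geodesics in place of lines.

In the Euclidean case we use the same torus as before. In the hyperbolic case we use the theorem of Budzinski, Curien and Petri \cite{BCP}: the least diameter of a closed orientable hyperbolic surface of genus $g$ is asymptotic to $\log g$. For large $R$, the genus $g=\lceil e^{R/2}\rceil$ thus provides a surface of diameter less than $R$ and area $4\pi(g-1)\geq e^{R/2}$. Since $R\geq\delta L/2s$, we obtain the stated error, and we conclude as in Section \ref{proof}.
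\end{proof}

\section{Discussion and examples}

Each element of $Q_\infty$ gives a linear lower bound for the semi-norm. A classical source of such elements is the following. Let $F$ act on $\RR$ by homeomorphisms commuting with $x\mapsto x+1$. Then $\varphi(u)=\lfloor u(0)\rfloor+\lceil u(0)\rceil$ is odd and has defect at most $1$. On $C_j$ it is at least $2\lceil\rot(w_j)\rceil-1$, where $\rot$ is the translation number. Theorem \ref{main} then gives an inequality of Milnor-Wood type:
\[
\tn c\geq\sum_jc_j\big(\lceil\rot(w_j)\rceil-1\big).
\]

For example, let $\Pp$ consist of one regular octagon with all sides of the same color. Gluing opposite sides gives a surface of genus two, so $\tn{p_1}\leq2$. A hyperbolic structure on this surface, punctured at the vertex, gives an action with $\rot(w_1)=3$. The inequality is thus an equality, and $\tn{p_1}=2$.

The same example shows that, unlike in Bavard's duality, one cannot restrict to homogeneous quasimorphisms. The stable commutator length of $w_1$ is $3/2$. A homogeneous $\varphi\in Q_\infty$ therefore has $\varphi(w_1)\leq3$, and gives at best the lower bound $1$.

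We leave two questions open.
\begin{itemize}
\item {\bf Question 1}: The values of the semi-norm at integral cycles are computable. Can one of them be irrational?
\item {\bf Question 2}: For Wang cubes, one can minimize the density of singular edges over tiled branched covers of the $3$-torus. Is this minimum computable? Proposition \ref{upper} is specific to surfaces, and general unimodular networks cannot be approximated by finite ones \cite{BCLV,BCV}.
\end{itemize}

\end{document}
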